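# Rigorous Mott lobes of rotating square and triangular optical lattices at arbitrary frustration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive rigorous bounds on the ground-state phase diagram of the Bose-Hubbard (BH) model of a rotating optical lattice. They are given in closed form and do not depend on the volume. For every integer filling and every frustration parameter $f$, the Mott lobe contains the mean-field lobe of the lattice at rest, widened by an amount fixed by the edge of the Hofstadter spectrum. Below the mean-field critical hopping, the one-body density matrix decays exponentially. We also obtain an $f$-dependent lower bound on the critical hopping at the tip of each lobe. The derivation singles out one defect worldline and retains the interference between its possible routes. For rational $f$, an outer bound matches the inner one to first order in the hopping. Together they prove that, at specified parameters, rotation moves the system from outside a Mott lobe to inside it.

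## I. Introduction

Bosons in an optical lattice pass from a superfluid to a Mott insulator (MI) when the on-site repulsion $U$ outweighs the hopping $t$ [1,2]. Rotating the lattice [3] attaches phases to the hopping, as a magnetic field would. The path integral then has complex weights. Quantum Monte Carlo, which locates the transition accurately at rest [4], meets a sign problem.

The phase diagram of the rotating system has therefore been obtained by approximate methods. Strong-coupling series [5] and mean-field theories [6] relate the lobes to the edge of the Hofstadter spectrum [7]. Polak and Kopeć [8] used a quantum rotor approach to compute the lobes of the square and triangular lattices for $f=0,1/6,1/4,1/3,1/2$. They freeze the boson amplitude and impose the rotor constraint on average. None of these treatments has an error bound.

Rigorous results are more limited. Stability theorems give a gap at sufficiently small $t/U$ [9]. Fernández, Fröhlich and Ueltschi [10] located an edge of the first lobe to leading order, for real hopping and at most two bosons per site. Aizenman *et al.* [11] proved a gap for hard-core bosons in a staggered potential by estimating defect lines that wind around imaginary time. Recently Grover [12] bounded the charge gap of the fermionic Hubbard model by isolating one winding line and controlling the remainder with operator inequalities. His bound allows complex hopping, but it depends only on the hopping moduli and so cannot detect rotation.

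The aim of this work is to obtain flux-dependent bounds for the full BH Hamiltonian. We take the isolation of a winding line from Refs. [11,12] and add two ingredients. The first is an operator inequality that handles unlimited occupation and Bose enhancement. The second is a way of summing different routes of the line coherently, before any modulus is taken. The results are Eqs. (13), (19), (21) and (23).

Sections II and III define the model and the quantities associated with rotation. Section IV gives the loop representation and Sec. V the operator inequality. Inner bounds on the lobes are derived in Sec. VI, and correlations and outer bounds in Sec. VII. Section VIII compares the results with earlier ones, and Sec. IX concludes. Two calculations are left to the Appendices.

## II. Model

We work on a periodic $L\times L$ lattice with $L\ge5$ and $V=L^2$ sites. The coordination number is $z=4$ (square) or $z=6$ (triangular). The Hamiltonian is

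$$
H=\frac U2\sum_x\hat n_x(\hat n_x-1)-\sum_{x,y}T_{xy}a_x^\dagger a_y-\mu\sum_x\hat n_x. \tag{1}
$$

Here $T$ is Hermitian, with $|T_{xy}|=t$ for nearest neighbors and $T_{xy}=0$ otherwise.

Fix an integer $n\ge1$, and put $q_x=\hat n_x-n$ and $Q=\sum_xq_x$. The $n$th **lobe** is the interval $[\mu_-,\mu_+]$ of chemical potentials for which a ground state has $Q=0$. In its interior every ground state has $Q=0$. The charge gap is at least $\mu_+-\mu_-$.

A site of charge $q$ carries $|q|$ defects, which are particles ($+$) or holes ($-$). Define

$$
\kappa_+=n+1,\qquad\kappa_-=n,\qquad\Delta_+=Un-\mu,\qquad\Delta_-=\mu-U(n-1).
$$

After dropping a constant, the energy of a site is

$$
e(\pm l)=\Delta_\pm l+\tfrac U2\,l(l-1),\qquad l\ge0. \tag{2}
$$

The matrix element of $a$ or $a^\dagger$ between charges $\pm l$ and $\pm(l-1)$ is $\sqrt l\,c(\pm l)$, where

$$
c(l)^2=\frac{n+l}{l},\qquad c(-l)^2=\frac{n+1-l}{l}. \tag{3}
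$$

Both expressions decrease with $l$, and $c(\pm1)^2=\kappa_\pm$.

For an energy $\varepsilon<\varepsilon_*\equiv U(\sqrt{n+1}-\sqrt n)^2$ we use the functions

$$
\sigma=U-(2n+1)\varepsilon,\quad g=\sqrt{n(n+1)}\,\varepsilon,\quad\Omega=\sqrt{\sigma^2-4g^2},\quad\gamma=\frac{2g}{\sigma+\Omega}, \tag{4}
$$

$$
\mu^0_\pm(\varepsilon)=\tfrac12\left[(2n-1)U-\varepsilon\pm\Omega\right],\qquad
\omega_\pm\equiv\Delta_\pm-\kappa_\pm\varepsilon-g\gamma=\pm(\mu_\pm^0-\mu). \tag{5}
$$

The interval $[\mu^0_-(zt),\mu^0_+(zt)]$ is the mean-field lobe at rest [1].

In the derivations we impose a cutoff $\hat n_x\le M$, with arbitrary $M\ge nV$. Let $E_0$ be the ground-state energy and $Z=\mathrm{Tr}\,e^{-\beta H}\ge e^{-\beta E_0}$. We use the following criterion.

*If $\langle Q\rangle_\beta\to0$ as $\beta\to\infty$, for every $M$ and every $\mu$ in an open interval, then the closure of that interval lies in the lobe.*

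Indeed, for all but finitely many $\mu$ the ground states share one value of $Q$, which must vanish. Each particle-number sector is unaffected by the cutoff once $M$ is large. Since $\beta\to\infty$ is taken first, prefactors depending on $V$ and $M$ do not enter the bounds. We denote them by $C$.

## III. Effects of rotation

When the trap cancels the centrifugal force, rotation enters only through the phases of $T$. Their sum around an elementary square or triangle is $2\pi f$. Two non-collinear nearest-neighbor vectors span a parallelogram whose flux, up to sign, is

$$
\Phi=2\pi f\quad(\square),\qquad\Phi=4\pi f\quad(\triangle). \tag{6}
$$

The values of $f$ allowed on a torus become dense as $L\to\infty$. Any other $f$ is understood as a limit of these.

Let $t\lambda$ be the largest eigenvalue of $T$, so that $1\le\lambda\le z$. For uniform flux and suitable boundary phases, $\lambda$ is the edge of the Hofstadter spectrum.

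As in Ref. [8], $x_f$ denotes the critical $t/U$ at the tip of the lobe. Precisely, it is the supremum of those $x$ such that, for each $t<xU$, the width of the lobe stays bounded away from zero as $L\to\infty$.

Uniform flux is used only in Secs. VI B and VII B. Elsewhere the phases are arbitrary.

## IV. Description of the method

We expand $Z$ in the hopping. With the cutoff, the series converges absolutely. Each term is a periodic history $q(\tau)$, $0\le\tau\le\beta$. Its weight is $\exp[-\int\sum_xe(q_x)\,d\tau]$ times the matrix elements of its hops.

Each end of a hop creates or removes one defect. At a given site, the change $l\to l-1$ occurs as often as its reverse. The factors $\sqrt l$ therefore combine into one factor $l$ per removal, which counts the choices of the defect removed. We number the defects at $\tau=0$, sum over these choices, and average over the $\prod_x|q_x(0)|!$ ways of identifying the defects at $\beta$ with those at $0$.

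Call the life of one defect on one site a **strand**. Orient particle strands forward in time, hole strands backward, and each hop $a_x^\dagger a_y$ from $y$ to $x$. The strands then join into closed oriented loops, and $Q$ is the sum of their winding numbers in time. We call the hops of a loop its **steps**. A step joining strands of opposite type is a **turn**.

Now single out one loop $\ell$, and let $\rho_x(\tau)$ be its charge at $x$. From here on $q$ denotes the charge of the remaining loops, which we call the background. The choice of the numbers carried by $\ell$ at $\tau=0$ gives

$$
\frac1{(|q_x|+|\rho_x|)!}\binom{|q_x|+|\rho_x|}{|\rho_x|}=\frac1{|q_x|!\,|\rho_x|!}.
$$

For the background we undo the construction above. This cancels $1/|q_x|!$ and restores the factors $\sqrt{|q_x|}$.

The background therefore evolves in the subspace where $q_x\rho_x\ge0$ and every total charge $q_x+\rho_x$ is allowed. Let $P_\rho$ be the projector on this subspace. The Hamiltonian there is

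$$
H_\rho=\sum_xe(q_x+\rho_x)-\sum_{x,y}T_{xy}(a^\rho_x)^\dagger a_y^\rho, \tag{7}
$$

where $a^\rho$ is obtained from $a$ by replacing $\sqrt{|q|}\,c(q)$ with $\sqrt{|q|}\,c(q+\rho)$.

The total weight $W(\ell)$ of the histories containing $\ell$ is the product of $T_{xy}$ along $\ell$, times a time-ordered trace over the background. The trace contains:

- a factor $P_\rho e^{-\delta\tau H_\rho}$ for each interval between steps of $\ell$;
- a diagonal factor $c(q_x+\rho_x)\le\sqrt{\kappa_\pm}$ at each end of each strand of $\ell$, with that strand counted in $\rho_x$.

If $\ell$ has steps, its numberings cancel $\prod_x1/|\rho_x|!$. If it has none and winds $j$ times, a factor $(j-1)!/j!=1/j$ remains.

A loop of winding $\pm j$ can be unrolled onto a circle of length $j\beta$. There are $j$ distinct unrollings if it has steps, and one otherwise. Weighting each loop by its winding number thus gives

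$$
Z\langle Q\rangle_\beta=\sum_{j=1}^{MV}(W_j-W_{-j}). \tag{8}
$$

Here $W_{\pm j}$ is the integral of $W$ over closed paths that wind $\pm1$ times around the circle of length $j\beta$. We call the $j$ segments of length $\beta$ of this circle **sheets**. Equation (8) is the bosonic counterpart of the winding identity of Ref. [12].

## V. Energy of the background

Suppose that $\rho$ contains $N_+$ particles and $N_-$ holes, and set $\mathcal E(\rho)=\Delta_+N_++\Delta_-N_-$. Since $q_x\rho_x\ge0$, Eq. (2) gives

$$
\sum_xe(q_x+\rho_x)\ge\sum_xe(q_x)+\mathcal E(\rho).
$$

By Eq. (3), each matrix element of $a_x^\rho$ equals that of $a_x$ times a number in $[0,1]$. For each site and each pair of consecutive charges, choose an independent random sign whose mean is that number. Let $D_x$ be a diagonal matrix of signs whose consecutive entries have these random signs as their products. Put $D=\prod_xD_x$, which is unitary.

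Every hopping term involves two different sites, so its average over the signs factorizes. Hence, on the range of $P_\rho$,

$$
H_\rho\ge P_\rho\,\mathbb E[DHD]\,P_\rho+\mathcal E(\rho).
$$

The min-max principle and the convexity of $\mathrm{Tr}\exp$ now give

$$
H_\rho\ge E_0+\mathcal E(\rho),\qquad\mathrm{Tr}\,P_\rho e^{-\beta H_\rho}\le e^{-\beta\mathcal E(\rho)}Z. \tag{9}
$$

No positivity of the path weights has been used.

## VI. Critical lines

We estimate $W_j$ for $j>0$. The estimates for $W_{-j}$ follow by exchanging particles with holes and transposing $T$.

### A. Sides of the lobe

In this subsection $\varepsilon=zt<\varepsilon_*$. At a given time on the long circle, a path has $k+1$ particle strands and $k$ hole strands. We call a maximal interval with $k>0$ a **knot**.

The **skeleton** of a path consists of the times and step vectors of all turns and all steps inside knots, together with their order along the path. It omits the steps taken while $k=0$, and the overall position. We sum exactly over all paths with a given skeleton.

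To do so, attach to each sheet a position variable with Hilbert space $\mathbb C^V$. When $k=0$ it holds the position of the single strand. During a knot it holds the position that this strand had when the knot began. At the end of the knot it is translated by the known displacement across the knot. If $k$ never vanishes, it holds the position of a chosen point of the path.

A knot is traversed by one connected piece of the path. These variables and the skeleton therefore determine the positions of all strands.

The sum over paths is then a trace over the background and the $j$ position variables, with a cyclic permutation joining the sheets. Between skeleton events, the generator is the restriction to allowed states of

$$
H_\rho-\sum_{s:\,k_s=0}c_s\,T^{(s)}c_s. \tag{10}
$$

Here $T^{(s)}$ acts on the position in sheet $s$, and $c_s$ is the factor (3) evaluated at the total charge of that position. Expanding the exponential in the second term reproduces exactly the omitted steps.

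The operator (10) is Hermitian, and $c_sT^{(s)}c_s\le\kappa_+t\lambda$. By Eq. (9), it is bounded below by

$$
E_0+\sum_s\left(\Delta_++k_sU-\kappa_+t\lambda\,\delta_{k_s,0}\right).
$$

Each skeleton event acts as a diagonal operator, possibly followed by a translation. Its norm is at most $\kappa_+t$ for a particle step, $\kappa_-t$ for a hole step, and $\sqrt{\kappa_+\kappa_-}\,t$ for a turn. We bound the trace by the dimension times the product of the norms.

It remains to sum over skeletons. Each turn has $z$ directions and contributes $g$. The other steps inside knots exponentiate to

$$
\exp\int_{k>0}\varepsilon\left[(k+1)\kappa_++k\kappa_-\right]d\tau.
$$

To count the ways of connecting the turns, unroll the path onto the real time axis. List its crossings of a given time in the order in which they are traversed. They alternate forward, backward, ..., forward.

A turn that raises $k$ inserts a pair after one of the $k+1$ forward crossings. A turn that lowers $k$ joins one of the $k$ backward crossings to its predecessor. These choices determine the connections. The sum over all choices is the Dyson series of a trace, so

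$$
|W_{\pm j}|\le Ce^{-\beta E_0}\,\mathrm{Tr}\,e^{-j\beta J_\pm}. \tag{11}
$$

The symmetric tridiagonal matrices $J_\pm$ are indexed by $0\le k\le MV$ and have entries

$$
(J_\pm)_{kk}=\Delta_\pm-\kappa_\pm\varepsilon+k\sigma+d_\pm\delta_{k,0},\qquad(J_\pm)_{k,k+1}=-g(k+1),
$$

with $d_\pm=\kappa_\pm t(z-\lambda)$. Appendix A shows that $J_\pm\ge\omega_\pm+\eta_\pm$, where

$$
\eta_\pm=\tfrac12\left[\Omega+d_\pm-\sqrt{(\Omega-d_\pm)^2+4\gamma^2\Omega d_\pm}\right]. \tag{12}
$$

By Eq. (8), $\langle Q\rangle_\beta\to0$ whenever both numbers $\omega_\pm+\eta_\pm$ are positive. The criterion of Sec. II gives the first result.

**For arbitrary hopping phases and $zt<\varepsilon_*$,**

$$
\boxed{\ \mu_-\le\mu^0_-(zt)-\eta_-,\qquad\mu_+\ge\mu^0_+(zt)+\eta_+.\ } \tag{13}
$$

The widenings $\eta_\pm$ are nonnegative, and strictly positive when $\lambda<z$.

### B. Tip of the lobe

The widening (12) vanishes as $zt\to\varepsilon_*$, because intervals with $k=0$ become rare. To move the tip we need interference inside knots. We now assume uniform flux, treat $0<\varepsilon<\varepsilon_*$ as a free parameter, and take $\mu^0_-(\varepsilon)<\mu<\mu^0_+(\varepsilon)$.

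*Classes of paths.* Paths without steps contribute at most $Ce^{-\beta E_0-j\beta\Delta_+}$. For a path with $m\ge1$ steps, choose a first step and compensate by a factor $1/m$. Group the steps in pairs $(1,2),(3,4),\dots$, leaving the last one unpaired if $m$ is odd.

Call a non-collinear pair a **corner**. Exchanging its two step vectors moves the strand between them to the opposite vertex of a parallelogram. A **class** consists of the $2^p$ spatial paths obtained by such exchanges at the $p$ corners. We integrate over all step times within a class before taking a modulus.

Unroll the path, so that the step times obey $\tau_{i+m}=\tau_i+j\beta$ for $i\in\mathbb Z$. Let $S(\tau)=\{i:\tau_i<\tau\}$. We fix the unrolling by requiring the least integer outside $S(0)$ to lie in $\{1,\dots,m\}$.

The strands present at time $\tau$ correspond to the boundaries between $S$ and its complement. Each of these two sets has $k$ finite blocks and one infinite block. A step is a transition $S\to S'=S\cup\{i\}$.

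*A trace for each class.* The weight of a class is again a trace. A state specifies the set $S$ in every sheet, a two-valued position for every corner strand present, and the background. The sheets are joined cyclically, with an index shift by $m$ at the last junction.

At most $Cm^C$ states are needed. Indeed, $S\subset S+m$, so finite blocks are shorter than $m$, and there are at most $MV$ boundaries.

Multiply the amplitude of every step by $\varepsilon/t$. Multiply that of each step in a corner by a further $(2\alpha)^{-1/2}$, with $\alpha$ to be chosen below. The true weight of the class is $(t/\varepsilon)^m(2\alpha)^p$ times the rescaled one. Define

$$
b_i=\begin{cases}\kappa_+\varepsilon,&i-1\in S,\ i+1\notin S,\\ \kappa_-\varepsilon,&i-1\notin S,\ i+1\in S,\\ g,&\text{otherwise.}\end{cases}
$$

A rescaled step outside the corners has norm at most $b_i$. A step that creates a corner strand acts as $b_i\alpha^{-1/2}\Theta|e_1\rangle$, preceded by a contraction. A step that removes it acts as $b_i\alpha^{-1/2}\langle e_2|\Theta$, followed by a contraction.

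Here $\Theta=c/\sqrt{\kappa_\pm}\le1$ is evaluated at the position of the corner strand and vanishes on forbidden states. The unit vectors $e_1,e_2\in\mathbb C^2$ carry the hopping phases of the two routes, so

$$
|\langle e_2|e_1\rangle|=|\cos(\Phi/2)|. \tag{14}
$$

*A weighted norm.* We use a version of the standard ground-state (Doob) transformation. Write $\gamma=\sum_{l\ge1}\gamma_l$ with $\gamma_l\propto\varepsilon^l$. The identity $\sigma\gamma=g(1+\gamma^2)$ gives, with $\gamma_0=0$,

$$
U\gamma_l=g\,\delta_{l,1}+(\kappa_++\kappa_-)\varepsilon\gamma_{l-1}+g\sum_{l'+l''=l-1}\gamma_{l'}\gamma_{l''}. \tag{15}
$$

Expanding the Stieltjes transform of the semicircle law gives

$$
\gamma_l=\frac gU\int_{-2}^2\left[\frac{(2n+1)\varepsilon+g\xi}{U}\right]^{l-1}\frac{\sqrt{4-\xi^2}}{2\pi}\,d\xi.
$$

The bracket lies in $(0,1)$, so $\gamma_l$ is positive and decreasing for $l\ge1$.

Let $F(S)$ be the product of $\gamma_l$ over the finite blocks of $S$, where $l$ is the block length. Let $B(S)$ be the same product for the complement. Set

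$$
w(S)=\frac{B(S)}{F(S)},\qquad r^{\rm out}=b_i\frac{B(S')}{B(S)},\qquad r^{\rm in}=b_i\frac{F(S)}{F(S')}.
$$

By Eq. (15), the rates $r^{\rm out}$ belonging to one finite block of the complement add up to $U$. Those of its infinite block add up to $\kappa_+\varepsilon+g\gamma$. The same holds for $r^{\rm in}$ and the blocks of $S$. Therefore

$$
\sum_{\text{out of }S}r^{\rm out}=\sum_{\text{into }S}r^{\rm in}=\Delta_++kU-\omega_+. \tag{16}
$$

For a vector $v$ with components $v_S$, define $\|v\|_w^2=\sum_Sw(S)\|v_S\|^2$. With several sheets we use the product of their weights.

A transition contributes at most $2b_iw(S')\xi\xi'$ to $\partial_\tau\|v\|_w^2$. For a step outside the corners, $\xi=\|v_S\|$ and $\xi'=\|v_{S'}\|$. If the step creates a corner strand, $\xi'$ is replaced by $\alpha^{-1/2}\|\langle e_1|\Theta v_{S'}\|$. If it removes one, $\xi$ is replaced by $\alpha^{-1/2}\|\langle e_2|\Theta v_S\|$. In every case the arithmetic-geometric mean inequality gives

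$$
2b_iw(S')\xi\xi'\le r^{\rm out}w(S)\,\xi^2+r^{\rm in}w(S')\,\xi'^2. \tag{17}
$$

*The gain at a corner.* Consider a corner strand present in $S$. Exactly one transition into $S$ creates it, with rate $r_1=r^{\rm in}$. Exactly one transition out of $S$ removes it, with rate $r_2=r^{\rm out}$.

Both act at the end of a block. Their rates are $U$ for a block of length one, $\kappa_\pm\varepsilon\gamma_{l-1}/\gamma_l$ for length $l\ge2$, and $\kappa_\pm\varepsilon$ for an infinite block. Hence $n\varepsilon\le r_1,r_2\le U$.

By Eq. (14), the largest eigenvalue of $r_1|e_1\rangle\langle e_1|+r_2|e_2\rangle\langle e_2|$ is

$$
\frac{r_1+r_2}{2}\left[1+\sqrt{1-\frac{4r_1r_2}{(r_1+r_2)^2}\sin^2\frac\Phi2}\right].
$$

It is at most $\alpha(r_1+r_2)$ if we choose

$$
\alpha(\varepsilon)=\frac12\left[1+\sqrt{1-\frac{4n\varepsilon U}{(U+n\varepsilon)^2}\sin^2\frac\Phi2}\right]. \tag{18}
$$

The two terms of Eq. (17) that carry $\alpha^{-1}$ for this strand then total at most $(r_1+r_2)w(S)\|v_S\|^2$. This is what two steps outside the corners would contribute.

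Equations (9) and (16) now give

$$
\partial_\tau\|v\|_w^2\le-2(E_0+j\omega_+)\|v\|_w^2.
$$

Joining the sheets does not increase the norm, because $w$ is invariant under index shifts. The weight of a class is therefore bounded in modulus by

$$
Cm^C(t/\varepsilon)^m(2\alpha)^p\,e^{-\beta E_0-j\beta\omega_+}.
$$

*Sum over classes.* Summing $(2\alpha)^p$ over classes is the same as summing $\alpha^p$ over spatial paths. Of the $z^2$ possible pairs of steps, $2z$ are collinear. The sum over $m$ thus converges when

$$
t^2\left[2z+z(z-2)\alpha(\varepsilon)\right]<\varepsilon^2.
$$

In that case $\langle Q\rangle_\beta\to0$, and the lobe contains $[\mu_-^0(\varepsilon),\mu_+^0(\varepsilon)]$. Letting $\varepsilon\uparrow\varepsilon_*$ gives the second result.

**For every uniform flux and every filling $n\ge1$,**

$$
\boxed{\ x_f\ge\frac{(\sqrt{n+1}-\sqrt n)^2}{\sqrt{2z+z(z-2)\,\alpha(\varepsilon_*)}}.\ } \tag{19}
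$$

## VII. Correlations and outer bounds

Throughout this section $zt<\varepsilon_*$. The brackets $\langle\cdot\rangle$ denote the equal mixture of the ground states with $Q=0$. By Eq. (13), this is the zero-temperature limit of the Gibbs state for $\mu^0_-(zt)<\mu<\mu^0_+(zt)$.

### A. Absence of phase coherence

For $x\ne y$, the insertion $a_x^\dagger a_y$ acts as an extra hop of unit amplitude at $\tau=0$. We single out the loop through it. As in Ref. [12], we apply Hölder's inequality to the background trace, with exponents $\beta/\delta\tau$.

By the second inequality in Eq. (9), the trace is at most $Z$ times one factor $G(s)$ for each strand of signed duration $s$, where

$$
G(s)=\kappa_+e^{-\Delta_+s}\quad(s>0),\qquad G(s)=\kappa_-e^{\Delta_-s}\quad(s<0).
$$

Let $N_l(x,y)$ count the $l$-step walks from $x$ to $y$, and let $*$ denote convolution. Then

$$
|\langle a_x^\dagger a_y\rangle_\beta|\le\sum_{l\ge1}t^lN_l(x,y)\sum_{j\in\mathbb Z}G^{*(l+1)}(j\beta). \tag{20}
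$$

The Laplace transform is $\int G(s)e^{\theta s}ds=\chi(\mu+\theta)$, with $\chi(\mu)=\kappa_+/\Delta_++\kappa_-/\Delta_-$. For $-\Delta_-<\theta<\Delta_+$ it follows that

$$
G^{*(l+1)}(s)\le(n+1)\,e^{-\theta s}\chi(\mu+\theta)^l.
$$

Inside the mean-field lobe $zt\chi<1$. Small $\theta$ of either sign then shows that the terms with $j\ne0$ vanish as $\beta\to\infty$. For $j=0$ we choose $\theta$ to minimize $\chi$, whose minimum is $1/\varepsilon_*$.

**For arbitrary hopping phases, with $d(x,y)\ge1$ the lattice distance,**

$$
\boxed{\ |\langle a_x^\dagger a_y\rangle|\le(n+1)\,\frac{(zt/\varepsilon_*)^{d(x,y)}}{1-zt/\varepsilon_*}.\ } \tag{21}
$$

In particular, no orbital is macroscopically occupied.

We also need a sharper estimate for neighboring sites. The function $\chi(\zeta)/[1-\varepsilon\chi(\zeta)]$ equals $(\zeta+U)/[(\mu^0_+-\zeta)(\zeta-\mu^0_-)]$. Its partial fractions give

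$$
\sum_{l\ge1}\varepsilon^lG^{*(l+1)}(0)=\frac{\mu_-^0(\varepsilon)+U}{\Omega(\varepsilon)}-n\equiv\phi(\varepsilon).
$$

Here $n+\phi$ is the familiar random-phase momentum distribution [13].

Let $\varepsilon_{\mathbf p}$ be the eigenvalues of $T$ at rest. Their mean square is $zt^2$. Since $\phi$ has nonnegative Taylor coefficients, $|\phi(\varepsilon_{\mathbf p})|\le|\varepsilon_{\mathbf p}|\,\phi(zt)/(zt)$. Equation (20) therefore gives

$$
\sum_y|T_{xy}\langle a_x^\dagger a_y\rangle|\le\frac1V\sum_{\mathbf p}\varepsilon_{\mathbf p}\phi(\varepsilon_{\mathbf p})\le t\,\phi(zt)\equiv K. \tag{22}
$$

This bound survives if the matrix elements of $a_x^\dagger$ are multiplied by numbers in $[0,1]$. That change only inserts a diagonal contraction into the background trace.

### B. Outer bound on the lobe

Let $f$ be rational and the torus commensurate with it, so that translations act as gauge transformations. On-site number statistics are then the same at every site.

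For $\mu$ in the lobe, every operator $O$ satisfies $\langle[O,[H,O^\dagger]]\rangle\ge0$. Appendix B evaluates this inequality for a defect placed in the top eigenvector of $T$. With $K'=K[2+7(n+1)zt/U]$, it gives

$$
\boxed{\ \mu_+\le Un-(n+1)t\lambda+K',\qquad\mu_-\ge U(n-1)+nt\lambda-K'.\ } \tag{23}
$$

Each bound holds provided the corresponding $\kappa_\pm t\lambda$ exceeds $K'$.

## VIII. Phase diagrams

For the first lobe, Eq. (19) reads

$$
x_f^\square\ge\frac{3-2\sqrt2}{\left[12+4\sqrt{1-\frac12\sin^2\pi f}\right]^{1/2}},\qquad
x_f^\triangle\ge\frac{3-2\sqrt2}{\left[24+12\sqrt{1-\frac12\sin^22\pi f}\right]^{1/2}}.
$$

Table I evaluates these formulas at the frustrations considered in Ref. [8].

**Table I.** Lower bounds on $x_f$ for $n=1$, rounded down.

| $f$ | 0 | 1/6 | 1/4 | 1/3 | 1/2 |
|---|---|---|---|---|---|
| $\square$ | 0.0428 | 0.0432 | 0.0436 | 0.0440 | 0.0445 |
| $\triangle$ | 0.0285 | 0.0296 | 0.0301 | 0.0296 | 0.0285 |

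At rest, numerical work gives $x_0^\square=0.05974(3)$ [4] and $x_0^\triangle\approx0.038$ [14]. The rotor approach gives $x_0^\square=0.06719$ [8]. The MI is thus established, at every flux, up to more than 70% of the numerical critical hopping at rest.

Our bound grows with $f$ much more slowly than the mean-field estimate $(3-2\sqrt2)/\lambda$ [6]. It gains nothing on the triangular lattice at $f=1/2$, where the parallelograms are unfrustrated.

The sides of the lobes are determined more sharply. Equations (13) and (23) agree to first order, so for rational flux

$$
\mu_+=Un-(n+1)\lambda t+O(t^2/U),\qquad\mu_-=U(n-1)+n\lambda t+O(t^2/U). \tag{24}
$$

The remainders are uniform in $f$ and $V$. This proves the leading term of the series of Ref. [5], with any number of added particles or holes allowed. It also extends the ground-state conclusion of Ref. [10] to unrestricted occupation, as expected there.

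For $n=1$ the two slopes in Eq. (24) have ratio $2$ in modulus. The small-$t$ expansion of the critical-line equation of Ref. [8] gives $3$.

Table II shows both bounds at $t=0.015U$. The square-lattice band edges are those of Ref. [8]. On the triangular lattice, $f=1/2$ amounts to $T\to-T$.

**Table II.** Intervals containing $\mu_+/U$ for $n=1$ and $t/U=0.015$, from Eqs. (13) and (23), rounded outward.

| Lattice | $f$ | $\lambda$ | $\mu_+/U$ |
|---|---|---|---|
| $\square$ | 0 | 4 | [0.871, 0.895] |
| $\square$ | 1/6 | $\sqrt{5+\sqrt{21}}$ | [0.897, 0.922] |
| $\square$ | 1/4, 1/2 | $2\sqrt2$ | [0.905, 0.930] |
| $\square$ | 1/3 | $1+\sqrt3$ | [0.908, 0.933] |
| $\triangle$ | 0 | 6 | [0.797, 0.851] |
| $\triangle$ | 1/2 | 3 | [0.883, 0.941] |

On the square lattice, $\mu=0.896U$ lies outside the first lobe at rest and inside it at all four nonzero frustrations. On the triangular lattice, the same holds for $0.86\le\mu/U\le0.88$ at $f=1/2$. Rotation therefore induces the MI in the BH model itself.

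On the square lattice, $\lambda(1/3)<\lambda(1/4)=\lambda(1/2)$. Equation (24) then also proves that the width of the lobe is non-monotonic on $0\le f\le1/2$ for small $t/U$.

## IX. Conclusions

We have obtained explicit regions of the phase diagram in which the rotating BH model is provably a Mott insulator, for every flux and filling. The complex weights are handled by keeping the background as an operator. Interference along a single defect line then produces the Hofstadter edge on the sides of the lobes, and a flux-dependent bound at their tips.

The bounds do not determine $x_f$ exactly, and they do not establish superfluidity outside the lobes. Whether the entire mean-field lobe with $z$ replaced by $\lambda$ is insulating is not settled here.

## Appendix A: The tridiagonal matrix

Consider the infinite matrix with diagonal $k\sigma$ and off-diagonal entries $-g(k+1)$. It is the restriction of the two-mode Hamiltonian

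$$
\tfrac\sigma2(b_1^\dagger b_1+b_2^\dagger b_2)-g(b_1^\dagger b_2^\dagger+b_1b_2)
$$

to the states $|k,k\rangle$. A Bogoliubov transformation gives its eigenvalues $-g\gamma+l\Omega$, $l=0,1,\dots$. Its ground state is $v_k=\sqrt{1-\gamma^2}\,\gamma^k$. Before truncation we therefore have

$$
J_\pm\ge\omega_\pm+\Omega\,(1-|v\rangle\langle v|)+d_\pm|0\rangle\langle0|.
$$

On the span of $|v\rangle$ and $|0\rangle$, the sum of the last two terms has trace $\Omega+d_\pm$ and determinant $\Omega d_\pm(1-\gamma^2)$. Its lower eigenvalue is $\eta_\pm$. On the orthogonal complement it equals $\Omega\ge\eta_\pm$. Truncation to $k\le MV$ preserves the lower bound.

## Appendix B: The double commutator

We work without the cutoff. Let $\nu$ be the mean number of particle defects per site, which equals that of holes.

At $Q=0$ the on-site energy is $\frac U2\sum_xq_x^2$. The ground-state energy is at most zero, the value in the state with all $q_x=0$. Equation (22) and $q^2\ge|q|$ therefore give $\nu\le K/U$.

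Take $\kappa=\kappa_\pm$. In the occupation basis of one site, define

$$
X=|\kappa-1\rangle\langle\kappa|,\qquad s=\pm[X,X^\dagger]=|n\rangle\langle n|-|n\pm1\rangle\langle n\pm1|,
$$

$$
R=[X,a]=\sqrt{\kappa+1}\,|\kappa-1\rangle\langle\kappa+1|-\sqrt{\kappa-1}\,|\kappa-2\rangle\langle\kappa|,
$$

$$
Y=\sqrt{\kappa+1}\,|\kappa\rangle\langle\kappa+1|+\sqrt{\kappa-1}\,|\kappa-2\rangle\langle\kappa-1|.
$$

These operators satisfy $[a,X^\dagger]=\pm\sqrt\kappa\,s$, $[X,s]=\mp2X$ and $[X,R^\dagger]=-Y^\dagger$.

Let $Tu=t\lambda u$ with $\|u\|=1$, and put $O=\sum_x\bar u_xX_x$. The inequality $\langle[O,[H,O^\dagger]]\rangle\ge0$ becomes

$$
\Delta_\pm\langle s\rangle\ge\mathrm{Re}\sum_{x,y}T_{xy}\Big[\kappa\,\bar u_xu_y\langle s_xs_y\rangle+u_x\bar u_y\langle R_x^\dagger R_y\rangle-|u_x|^2\big\langle(Y+2\sqrt\kappa X)_x^\dagger\,a_y\big\rangle\Big].
$$

We estimate the three terms, using $\sum_{x,y}|T_{xy}u_xu_y|\le zt$.

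1. We have $0\le1-s_xs_y\le(1-s_x)+(1-s_y)$ and $\langle1-s\rangle\le3\nu$. The first term is thus at least $\kappa t\lambda-6\kappa zt\nu$.
2. For $\kappa=n+1$, $\langle R^\dagger R\rangle\le(n+1)\nu$. For $\kappa=n$, the same bound holds for $\langle RR^\dagger\rangle$. By the Schwarz inequality, the second term is at least $-(n+1)zt\nu$.
3. The matrix elements of $\frac12Y+\sqrt\kappa X$ lie between zero and those of $a$. By Eq. (22) and the remark after it, the third term is at least $-2K$.

Hence $\Delta_\pm\langle s\rangle\ge\kappa_\pm t\lambda-K'$.

If the right side is positive, then $K<(n+1)\varepsilon_*/2<U/3$. It follows that $0<1-3\nu\le\langle s\rangle\le1$, and so $\Delta_\pm\ge\kappa_\pm t\lambda-K'$. Taking $\mu=\mu_\pm$ gives Eq. (23).

## References

[1] M. P. A. Fisher, P. B. Weichman, G. Grinstein and D. S. Fisher, Phys. Rev. B **40**, 546 (1989).

[2] M. Greiner *et al.*, Nature **415**, 39 (2002).

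[3] S. Tung, V. Schweikhard and E. A. Cornell, Phys. Rev. Lett. **97**, 240402 (2006).

[4] B. Capogrosso-Sansone, Ş. G. Söyler, N. Prokof'ev and B. Svistunov, Phys. Rev. A **77**, 015602 (2008).

[5] M. Niemeyer, J. K. Freericks and H. Monien, arXiv:cond-mat/9812253.

[6] M. Ö. Oktel, M. Niţă and B. Tanatar, arXiv:cond-mat/0608350; R. O. Umucalılar and M. Ö. Oktel, arXiv:0704.2496; D. S. Goldbaum and E. J. Mueller, arXiv:0710.1090.

[7] D. R. Hofstadter, Phys. Rev. B **14**, 2239 (1976).

[8] T. P. Polak and T. K. Kopeć, *Frustration effects in rapidly rotating square and triangular optical lattices*, arXiv:1005.4787.

[9] D. A. Yarotsky, Commun. Math. Phys. **261**, 799 (2006); S. Del Vecchio, J. Fröhlich and A. Pizzo, J. Funct. Anal. **284**, 109734 (2023).

[10] R. Fernández, J. Fröhlich and D. Ueltschi, *Mott transition in lattice boson models*, arXiv:math-ph/0509060.

[11] M. Aizenman, E. H. Lieb, R. Seiringer, J. P. Solovej and J. Yngvason, Phys. Rev. A **70**, 023612 (2004).

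[12] T. Grover, *Rigorous lower bound on the Mott gap in the Hubbard model on arbitrary graphs*, arXiv:2612.19847.

[13] K. Sengupta and N. Dupuis, Phys. Rev. A **71**, 033629 (2005).

[14] N. Elstner and H. Monien, arXiv:cond-mat/9905367; N. Teichmann, D. Hinrichs and M. Holthaus, arXiv:1007.0685.
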